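# On the Algebraic Invariance of Degrees of Freedom and Relaying under Correlated Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the high-SNR capacity of Gaussian networks whose gains stay fixed during a transmission, as they do in outage analysis. For an arbitrary network with independent noises and global channel knowledge, we prove that the generalized degrees-of-freedom region exists and depends on the gains only through the polynomial relations with integer coefficients that they satisfy. Relays, feedback, multiple antennas and any set of messages are allowed. It follows that a single draw of a continuous fading law almost surely supports the same degrees of freedom as ergodic fading. We then show that linear schemes carry over from varying to fixed gains even under unstructured external interference. This gives two max-flow min-cut theorems for relaying under correlated interference. Parallel relays with digital links attain the pre-log of the cut-set bound for every interference covariance and almost all source gains. In a layered network, a layer of $K$ separate relays disturbed by $r$ interferers carries $K-r$ streams, and the losses do not accumulate over hops. The high-SNR outage probability under Poisson interference follows in closed form.

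## I. Introduction

Neighboring receivers in a wireless network hear the same interferers. Their noises are therefore correlated, and in principle the interference can be removed by combining their observations. Altieri, Rey Vega, Piantanida and Galarza [1] analyzed the outage probability (OP) of one full-duplex relay in a Poisson field of interferers. They showed that correlation costs compress-and-forward (CF) at most one bit, and their simulations indicated that it can help considerably. This raises the question of how much of that help a network of separate relays can collect. One receiver with $K$ antennas and $r$ interferers retains $K-r$ dimensions. Relays that cannot pool their observations might retain fewer, and lose more at every hop.

A more general question lies behind this one. Outage analysis treats the gains as fixed over a codeword. Many of the best interference-management schemes need gains that vary, because they combine slots whose channel states complement one another. For several networks, the same degrees of freedom (DoF) were later obtained with fixed gains, by constructions designed for one network at a time. To our knowledge, it has not been known whether this can always be done.

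We prove that it can, for every network with independent noises. The same method then answers the first question, to first order in $\log\mathrm{SNR}$, for parallel and for layered relay networks.

### A. Related Work

With independent noises, the capacity of a single-source relay network is within a constant of the cut-set bound [2], [3]. One relay with correlated noises was studied in [4], and a constant-gap result was proved in [5]. For two relays and one interferer, Sanderovich, Peleg and Shamai [6] found the scaling laws in several settings, including one in which the cut-set bound is loose. Modulo schemes for relay and diamond channels with correlated noises appear in [7]. We know of no capacity pre-log for arbitrary numbers of relays and interferers.

Alignment over varying channels was developed in [8], [9], and pairing of fading states across hops in [10]. For fixed gains, Etkin and Ordentlich [11] showed that DoF depend on arithmetic properties of the gains. Motahari *et al.* [12] introduced real interference alignment. Shomorony and Avestimehr [13] found the DoF of fully connected two-hop networks without external interference, treating varying and fixed gains separately. Their relays re-modulate data from one family of monomials onto another, an idea that we generalize.

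For the one-hop interference channel, Wu, Shamai and Verdú [14] expressed the DoF through information dimension. Stotz and Bölcskei [15] gave a formula in Shannon entropies that is exact for almost all gains and for certain algebraic ones. That formula sees only algebraic relations, and it is the closest predecessor of our first theorem. The role of field extensions as channel diversity was observed over finite fields in [16]. Deterministic approximations for particular classes of networks appear in [2], [17].

We also borrow the monomial counting of [8], the stacking of code copies from [18], and the linear hashing of [19]. Our result for parallel relays is a Gaussian counterpart of optimal exact repair in distributed storage [20], [21].

### B. Main Contributions

1. For every network with independent noises and **every** choice of gains, the generalized DoF region exists. It is given by a noiseless linear network over the ring generated by the gains (Theorem III.1). In particular, block fading and ergodic fading have the same DoF (Corollary III.1).
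2. Under external interference, every linear scheme designed for a sequence of algebraically equivalent channel states can be run on a single fixed state (Theorem III.2).
3. We determine the capacity pre-log of any number of parallel relays, for every interference covariance (Theorem III.3). We also determine the DoF region of layered networks with any numbers of hops, terminals and interferers (Theorem III.4). Both meet the cut-set bound.

Section II gives the model and two lemmas, and Section III states the results. Examples and remarks follow in Sections IV and V. All proofs are in the appendices.

### Notation

Logarithms are in base 2, and $\mathsf H(\cdot)$ is entropy. The circular Gaussian law is $\mathcal{CN}(a,v)$, and $\mathbb Z[\mathrm i]$ is the set of Gaussian integers. For sets of numbers, $A+B$ is the set of sums and $fB=\{fb:b\in B\}$. The Cartesian power is $B^m$.

## II. General Considerations and Network Model

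### A. Network Model and Problem Statement

There are finitely many nodes, each with finitely many transmit and receive antennas. In slot $t$, receive antenna $i$ observes

$$
y_i[t]=\sum_k P^{n_{ik}/2}h_{ik}[t]\,x_k[t]+\sqrt P\sum_j g_{ij}[t]\,z_j[t]+w_i[t]. \tag{1}
$$

The noises $w_i[t]$ and the interferers' symbols $z_j[t]$ are i.i.d. $\mathcal{CN}(0,1)$. With $G=(g_{ij})$, the total noise covariance is $I+PGG^*$. Each input has expected average power at most 1. The exponents $n_{ik}$ are positive integers that describe path loss, and $n=\max n_{ik}$. A missing link has gain zero. When there are no interferers, positive rational exponents reduce to integer ones on replacing $P$ by a power of $P$.

The gain tuple is i.i.d. over $t$, with $\mathbb E\log(1+|h_{ik}|)<\infty$. If its law is a point mass, the network is *static*. In *block fading*, the gains are drawn once and the network is then static. All nodes know the current and past gains.

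There are finitely many independent messages, each known to some nodes and wanted by some others. An input may depend on the node's messages, its past outputs, the known gains and common randomness. All codes constructed below satisfy $|x_k|\le1$, so their common randomness can be fixed.

Let $\mathcal C(P)$ be the capacity region under vanishing average error probability. We seek the DoF region, which is the limit of $\mathcal C(P)/\log P$. In block fading, the OP at multiplexing gains $d$ is $\mathbb P\{d\log P\notin\mathcal C(P)\}$.

### B. Algebraic Relations among the Gains

**Definition II.1 (conjugate gains).** For a tuple $\gamma$ of complex numbers, let
$$\mathfrak p(\gamma)=\{f\in\mathbb Z[\xi]:f(\gamma)=0\},$$
where $\xi$ is a tuple of indeterminates. Two tuples are *conjugate* if they have the same ideal $\mathfrak p$. A gain tuple is *generic* if the gains of the existing links are algebraically independent over $\mathbb Q$.

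We use two standard facts.

- **(F1)** Generic tuples with the same links are conjugate. Gains that have a joint density on the existing links are almost surely generic.
- **(F2)** Let $\gamma'$ be conjugate to $\gamma$, and let $\mathcal R\subset\mathbb C$ be a finitely generated ring containing the entries of $\gamma'$. Then there is an injective ring homomorphism $\iota:\mathcal R\to\mathbb C$ with $\iota(\gamma')=\gamma$.

The second fact follows by extending the isomorphism $\mathbb Q(\gamma')\to\mathbb Q(\gamma)$ one generator at a time. This is possible because $\mathbb C$ is algebraically closed and has infinite transcendence degree.

**Definition II.2 (digit network).** Consider (1) without interferers. Let $\mathcal R=\mathbb Z[\xi]/\mathfrak p(h)$, let $\xi_{ik}\in\mathcal R$ correspond to $h_{ik}$, and let $B\subset\mathcal R$ be finite. The *digit network* has the same nodes, antennas and messages. In one use, antenna $k$ sends $(b_{k,1},\dots,b_{k,n})\in B^n$, and antenna $i$ receives without noise

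$$
u_{i,l}=\sum_k\xi_{ik}\,b_{k,\,n_{ik}-l+1},\qquad l=1,\dots,n, \tag{2}
$$

where $b_{k,j}=0$ for $j\le0$. Its capacity region is $\mathcal C_{\rm dig}(B)$.

This is the deterministic model of [2], with the ring of the gains in place of a finite field.

### C. Digit Modulation

**Lemma II.1 (almost invariant alphabets).** *Let $\mathcal R$ be a subring of $\mathbb C$, let $f_1,\dots,f_q\in\mathcal R$, and let $\delta>0$. There is a finite $B\subset\mathcal R$, with $0\in B=-B$ and $|B|\ge2$, such that $A=f_1B+\dots+f_qB$ satisfies*
$$\log|A|\le(1+\delta)\log|B|.$$

*Proof:* See Appendix A.

Since $0\in B$, finitely many sets of the form $\sum fB$ are all contained in one such set, obtained by concatenating their lists of coefficients.

**Lemma II.2 (digit modulation).** *Let $0<\delta<1/4$. Let $A,B\subset\mathbb C$ be finite, with $0\in B$, $|B|\ge2$, $B-B\subset A$ and $\log|A|\le(1+\delta)\log|B|$. Put*
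$$m=\big\lfloor(1-\delta)\log P/\log|A|\big\rfloor .$$
*For all large $P$, we have $m\log|B|\ge(1-2\delta)\log P$, and there is a linear form $\Lambda:\mathbb C^m\to\mathbb C$ with the following properties.*

*(a) Every nonzero $a\in A^m$ satisfies $P^{\delta/4}\le|\Lambda(a)|\le\sqrt P/2$.*

*(b) Every $y\in\mathbb C$ has a decomposition*
$$
y=s(y)+\Lambda(b(y))+e(y),\qquad b(y)\in B^m,\quad |e(y)|\le2, \tag{3}
$$
*in which $s$ takes countably many values. With an absolute constant $c_0$, every random variable $Y$ satisfies*
$$
\mathsf H(s(Y))\le3\delta\log P+\log\big(1+\mathbb E|Y|^2/P\big)+c_0. \tag{4}
$$

*The threshold on $P$ depends only on $\delta$, $|A|$, $|B|$ and the ratio of the largest to the smallest nonzero modulus in $A$.*

*Proof:* See Appendix B.

Thus any analog signal is a vector of digits together with a remainder of small entropy. Because $\Lambda$ is linear, the channel acts on the digits coordinate by coordinate, and only the ring operations matter. No Diophantine condition on the gains is needed.

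## III. Capacity and Outage Behavior at High SNR

### A. Arbitrary Networks

**Theorem III.1 (algebraic invariance).** *Fix the nodes, antennas, exponents and messages of a network without interferers, and fix an ideal $\mathfrak p$. There is a region $\mathcal D(\mathfrak p)$ with the following property. For every law of the gains under which $\mathfrak p(h)=\mathfrak p$ almost surely, every $\varepsilon>0$, and all large $P$,*

$$
(1-\varepsilon)\,\mathcal D(\mathfrak p)\subset\frac{\mathcal C(P)}{\log P}\subset(1+\varepsilon)\,\mathcal D(\mathfrak p). \tag{5}
$$

*The region $\mathcal D(\mathfrak p)$ is the limit of $\mathcal C_{\rm dig}(B)/\log|B|$ along a sequence of alphabets given by Lemma II.1.*

*Proof:* See Appendix C.

In particular, static networks with conjugate gains have the same DoF region, whether the gains are transcendental or algebraic, real or complex.

**Corollary III.1 (block fading versus ergodic fading).** *For a given set of links, all generic static gains, and all fading laws with a joint density, have the same DoF region $\mathcal D$. In block fading with a joint density, the OP tends to 0 if $(1+\varepsilon)d\in\mathcal D$ for some $\varepsilon>0$. It tends to 1 if $d\notin\mathcal D$.*

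*Proof:* Combine (5), (F1) and bounded convergence. ∎

Every DoF result for continuous fading with global channel knowledge, achievability or converse, therefore holds for every generic static channel, and conversely.

For example, in the interference channel with independent Rayleigh gains, ergodic alignment [9] gives all users simultaneously the rates $\frac12\mathbb E\log(1+2|h_{kk}|^2P^{n_{kk}})$. So on every generic static interference channel, each user $k$ obtains $n_{kk}/2$ DoF, whatever the exponents of the cross links.

### B. Linear Schemes under Correlated Interference

From now on $n_{ik}=1$, the network is static, and interferers are present. We also allow noiseless links, of capacity $c\log P$ bits per slot, into destinations that do not transmit.

**Definition III.1 (linear scheme).** A linear scheme of length $T$ consists of gain tuples $(h[t],g[t])$, $t\le T$, and linear operations for the noiseless equations
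$$y_i[t]=\sum_kh_{ik}[t]x_k[t]+\sum_jg_{ij}[t]z_j[t].$$
Message $a$ consists of $d_a$ complex symbols. Each transmitted symbol is a linear function of the node's message symbols and earlier outputs. A noiseless link carries at most $cT$ linear functions of the symbols available to its sender. Each destination recovers what it wants linearly, for all values of the messages and of the $z_j[t]$.

**Theorem III.2 (transfer of linear schemes).** *Suppose that a linear scheme exists in which every tuple $(h[t],g[t])$ is conjugate to $(h,g)$. Then the DoF $(d_a/T)_a$ are achievable in the static network with gains $(h,g)$.*

*Proof:* See Appendix D.

The interferers use no codebook or constellation known to the network. The code designer may nevertheless choose, slot by slot, any conjugate of their gains and of the signal gains.

### C. Parallel Relays

A source with $M$ antennas is heard by $K$ single-antenna relays, which receive
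$$y=\sqrt P\,(Hx+Gz)+w.$$
Relay $i$ has a noiseless link of capacity $c_i\log P$ to the destination, which receives nothing else.

**Theorem III.3 (parallel relays).** *Let $G$ be arbitrary, and let the entries of $H$ be algebraically independent over the field generated by the entries of $G$. This holds for almost all $H$. Then the capacity $C(P)$ satisfies*

$$
\lim_{P\to\infty}\frac{C(P)}{\log P}=\min\Big\{M,\ \min_{\mathcal J}\sum_{i\notin\mathcal J}\min(c_i,1)\Big\}, \tag{6}
$$

*where $\mathcal J$ ranges over the index sets of rows of $G$ that form a basis of its row space. This equals the pre-log of the cut-set bound.*

*Proof:* See Appendix E.

### D. Layered Networks

Source $u$ has $M_u$ antennas, and destination $v$ has $N_v$ antennas. Between them are $L\ge1$ layers, the $\ell$-th consisting of $K_\ell$ single-antenna full-duplex relays. We regard the sources as layer 0 and the destinations as layer $L+1$.

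Each receive antenna of layer $\ell$ hears all transmit antennas of layer $\ell-1$, together with $r_\ell$ interferers. It hears nothing else, and different layers have different interferers. Every source has a message for every destination.

**Theorem III.4 (layered networks).** *For generic gains, the DoF region consists of the arrays $d_{uv}\ge0$ that satisfy, for all $u$ and $v$,*

$$
\sum_vd_{uv}\le M_u,\qquad \sum_ud_{uv}\le(N_v-r_{L+1})^+,\qquad \sum_{u,v}d_{uv}\le\min_{1\le\ell\le L}(K_\ell-r_\ell)^+. \tag{7}
$$

*Proof:* See Appendix F.

The same bounds would hold if each layer were one multi-antenna node. So separating the relays costs nothing, and each interferer costs one dimension in its own layer only. Without interferers, (7) recovers the two-hop result of [13].

**Corollary III.2 (Poisson interference).** *Take one source with $M$ antennas and one destination with $K_{L+1}$ antennas. Let the interferers of layer $\ell$ be the points of a Poisson process of intensity $\lambda$ in a region of area $a_\ell$, the regions being disjoint. Let the gains be independent block Rayleigh coefficients multiplied by positive path losses. For noninteger $d$ with $0<d<\min(M,K_1,\dots,K_{L+1})$,*

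$$
\lim_{P\to\infty}\mathbb P\{C(P)<d\log P\}=1-\prod_{\ell=1}^{L+1}\ \sum_{r=0}^{K_\ell-\lceil d\rceil}e^{-\lambda a_\ell}\frac{(\lambda a_\ell)^r}{r!}. \tag{8}
$$

*Proof:* Given the points, the gains are almost surely generic. By (7), outage occurs for large $P$ exactly when $r_\ell>K_\ell-\lceil d\rceil$ for some $\ell$. The $r_\ell$ are independent Poisson variables, and bounded convergence gives (8). ∎

As $\lambda\to0$, the right side of (8) has order $\lambda^{\min_\ell K_\ell-\lceil d\rceil+1}$.

## IV. Numerical Examples

Consider parallel relays with $M=1$, equal links $c_i=c$, and interference of rank $r<K$. Theorem III.3 gives the pre-log $\min\{1,(K-r)c\}$.

Gaussian CF with a common quantization noise power $P^{1-\beta}$ spends $r\beta$ of the total link pre-log on describing the interference. Its pre-log is therefore at most
$$\max_\beta\min\{\beta,\,Kc-r\beta\}=Kc/(r+1).$$
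The table lists the link pre-log needed to deliver one DoF.

| $(K,r)$ | Gaussian CF needs at least | Optimal |
|---|---|---|
| $(3,1)$ | $2/3$ | $1/2$ |
| $(10,4)$ | $1/2$ | $1/6$ |
| $(100,50)$ | $51/100$ | $1/50$ |

For $r\approx K/2$, the ratio is about $K/4$.

For Corollary III.2, take five receiving layers of four antennas each, with $M\ge2$, $1<d<2$ and $\lambda a_\ell=0.1$. The limiting OP is about $7.7\times10^{-4}$. A scheme that lets all the interference reach the destination needs $\sum_\ell r_\ell\le2$, and its limiting OP is about $1.4\times10^{-2}$.

## V. Summary and Final Remarks

With independent noises and global channel knowledge, the DoF region of a network is determined by the algebraic relations among its gains. Generic fixed gains are therefore as good as continuous fading. Under correlated interference, the same method attains the cut-set pre-log with parallel relays and in layered networks.

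These results are of first order in $\log P$, and the power needed to approach them may be very large. They assume global channel knowledge and finitely many strong interferers. They therefore do not give the finite-SIR outage probability in the receiver-knowledge model of [1]. Theorem III.1 identifies the DoF region with that of a noiseless network, but it does not evaluate that region in general. Whether the invariance extends to all nonlinear codes in the presence of external interference remains open.

## Appendix A: Proof of Lemma II.1

Let $V_D$ be the additive group generated by the monomials of degree at most $D$ in $f_1,\dots,f_q$. It is finitely generated and torsion-free, so it is free. Its rank $\rho_D$ satisfies $1\le\rho_D\le(D+1)^q$. Since this growth is polynomial, some $D$ has $\rho_{D+1}\le(1+\delta/2)\rho_D$.

Fix bases of $V_D$ and $V_{D+1}$. Let $B$ consist of the elements of $V_D$ whose coordinates lie in $[-Q,Q]$, where $Q$ is a positive integer. Then $A\subset V_{D+1}$, and the coordinates of its elements are bounded by $CQ$, with $C$ independent of $Q$. Thus

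$$
\frac{\log|A|}{\log|B|}\le\frac{\rho_{D+1}\log(2CQ+1)}{\rho_D\log(2Q+1)}\le1+\delta
$$

for large $Q$. ∎

## Appendix B: Proof of Lemma II.2

The bound on $m\log|B|$ follows from $(1-\delta)/(1+\delta)>1-2\delta$.

*Part (a).* Let $a_+$ and $a_-$ be the largest and smallest nonzero moduli in $A$. Put $\Lambda(a)=\sum_j\tau_ja_j$, where the $\tau_j$ are independent and uniform on the disc of radius $\sqrt P/(2ma_+)$. The upper bound in (a) always holds.

For $a\ne0$, choose $j$ with $a_j\ne0$ and condition on the other coefficients of $\Lambda$. This gives

$$
\mathbb P\{|\Lambda(a)|\le P^{\delta/4}\}\le4m^2(a_+/a_-)^2P^{\delta/2-1}.
$$

There are at most $P^{1-\delta}$ vectors $a$, and $m=O(\log P)$. For large $P$, the union bound shows that some $\Lambda$ satisfies (a).

*Part (b).* By (a), the set $S=\Lambda(B^m)$ has at least $P^{1-2\delta}$ points. They lie in the disc of radius $\sqrt P/2$ and are more than 2 apart.

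Draw $\lfloor P^{3\delta}\rfloor$ centers independently and uniformly from the disc of radius $2\sqrt P$. Fix $x\in\mathbb Z[\mathrm i]$ with $|x|\le\sqrt P+1$. The open unit discs around the points of $x-S$ are disjoint and lie in the large disc. Each center falls in one of them with probability at least $P^{-2\delta}/4$.

The probability that all centers miss is thus at most $\exp(-P^\delta/5)$, and there are $O(P)$ choices of $x$. So there are centers such that every $y$ with $|y|\le\sqrt P$ is within distance 2 of a center plus a point of $S$.

For general $y$, first subtract the nearest point of $\sqrt P\,\mathbb Z[\mathrm i]$, and let $s(y)$ be that point plus the chosen center. A $\mathbb Z[\mathrm i]$-valued variable $U$ satisfies

$$
\mathsf H(U)\le\log\big(\pi e(\mathbb E|U|^2+1/6)\big), \tag{9}
$$

as one sees by adding an independent uniform variable on the unit square. This proves (4).

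The required conditions can be met with strict inequalities. Hence the $\tau_j$ and the centers can be taken with rational coordinates, and chosen measurably when $A$ and $B$ depend on a parameter. ∎

## Appendix C: Proof of Theorem III.1

Fix $0<\delta<1/4$. The ring $\mathcal R=\mathbb Z[\xi]/\mathfrak p$ is isomorphic to a subring of $\mathbb C$. Apply Lemma II.1 so that $A$ contains $B-B$ and every set $U_i-U_i$, where $U_i=\sum_k\xi_{ik}B$. The sets $A$ and $B$ depend on the gains only through $\mathfrak p$.

Almost surely, evaluation at the state $h$ embeds $\mathcal R$ in $\mathbb C$. Call $h$ *good* if the following two conditions hold:

- $P$ exceeds the threshold of Lemma II.2 for the images of $A$ and $B$.
- $\sum_k|h_{ik}|\le P^{\delta/4}/8$ for every $i$.

Almost every state is good for all large $P$. So the probability $p_{\rm bad}$ of a bad state tends to zero.

For good $h$, let $\Lambda_h$ be evaluation at $h$ followed by the linear form of Lemma II.2. The integer $m$ does not depend on $h$, and

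$$
\sum_kh_{ik}\Lambda_h(b_k)=\Lambda_h\Big(\sum_k\xi_{ik}b_k\Big)\qquad(b_k\in\mathcal R^m). \tag{10}
$$

**Step 1: Copies of a code.** Suppose that, for every code of length $N$ on one network, a second network can simulate $J$ independent copies in $JN(\theta+o(1))$ uses. Suppose also that the simulation fails with vanishing probability as $J\to\infty$. We claim that the capacity region of the second network contains $1/\theta$ times that of the first.

Let the code have rates $R_a$ and error probability $\epsilon$. By Fano's inequality, message $a$ and any destination's estimate of it have mutual information at least $(1-\epsilon)NR_a-1$. Encode each message across the copies with an independent random outer code whose symbols are i.i.d. uniform. The copies are then i.i.d., and joint typicality decoding achieves this mutual information. Letting $\epsilon\to0$ and $N\to\infty$ proves the claim.

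**Step 2: The Gaussian network simulates the digit network.** Consider one time step of $J$ copies of a digit code, and group the copies into batches of $m$. Each batch uses one slot with a good state, and bad slots are skipped. With $b_{k,j}\in B^m$, antenna $k$ sends

$$
x_k=\sum_{j=1}^nP^{-j/2}\Lambda_h(b_{k,j}).
$$

By Lemma II.2(a), $|x_k|\le1$. By (2) and (10),

$$
y_i=\sum_{l=1}^nP^{(l-1)/2}\Lambda_h(u_{i,l})+\omega_i+w_i .
$$

Here $\omega_i$ collects the terms with $j>n_{ik}$, so $|\omega_i|\le\sum_k|h_{ik}|$.

Take two different values of $(u_{i,l})_l$, and consider the largest $l$ at which they differ. Lemma II.2(a) shows that the corresponding sums are at least $P^{\delta/4}-1$ apart. For large $P$, nearest-point decoding can therefore fail only if $|w_i|\ge P^{\delta/4}/4$. This event has probability $\eta=\exp(-P^{\delta/2}/16)$.

We remove the remaining errors by hashing. Let $J'=\lceil J/m\rceil$. With probability tending to one, at most $2\eta J'$ batches are wrong at each antenna. A batch has at most $|A|^{mn}\le P^n$ values, and $\eta\log P\to0$. Hence, for large $P$, the true sequence belongs to a list of at most $2^{J'}$ candidates known to the receiver.

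The additive group generated by $A$ is free. Fix a basis of it, and reduce coordinates modulo a prime $p$ so large that the reduction is injective on $A$. The true output sequence at antenna $i$ becomes a vector over $\mathbb F_p$. By (2), this vector is a sum of terms, one known to each antenna $k$ with $\xi_{ik}\ne0$.

Using a shared random linear map into $\mathbb F_p^{\lceil2J'/\log p\rceil}$, each such antenna sends the hash of its term to $i$. The receiver adds the hashes. A false candidate matches their sum with probability at most $2^{-2J'}$, so the true sequence is recovered with probability tending to one.

The hashes are sent over one link at a time, with ordinary channel codes. They amount to $O(1)$ bits per batch, while the capacity of each existing link under $|x|\le1$ tends to infinity with $P$. Their share of the slots therefore vanishes as $P\to\infty$, as does the share of bad slots.

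Since $m\log|B|\ge(1-2\delta)\log P$, Step 1 gives, for large $P$,

$$
(1-3\delta)\,\frac{\mathcal C_{\rm dig}(B)}{\log|B|}\subset\frac{\mathcal C(P)}{\log P}. \tag{11}
$$

**Step 3: The digit network simulates the Gaussian network.** Fix any code for the Gaussian network. Generate the states of all copies by common randomness. Consider one copy and one time step, with state $h$ and inputs $x_k$.

*Good states.* Put $e_{k,0}=x_k$, and apply (3) repeatedly:

$$
\sqrt P\,e_{k,j-1}=s_{k,j}+\Lambda_h(b_{k,j})+e_{k,j},\qquad j=1,\dots,n.
$$

It follows that

$$
P^{n_{ik}/2}x_k=\sum_{j=1}^{n_{ik}}P^{(n_{ik}-j)/2}\big(s_{k,j}+\Lambda_h(b_{k,j})\big)+e_{k,n_{ik}}. \tag{12}
$$

Send the vectors $b_{k,j}$ in $m$ uses of the digit network. In addition, send the $s_{k,j}$ as side information over every link leaving $k$. By (10) and (12), antenna $i$ can then compute

$$
\sum_kP^{n_{ik}/2}h_{ik}x_k-\sum_kh_{ik}\tilde e_{ik},\qquad\text{where }\tilde e_{ik}=e_{k,n_{ik}}. \tag{13}
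$$

*Bad states.* Send as side information the Gaussian integer nearest to $P^{n/2}x_k$. The receiver again obtains an expression of the form (13). In both cases, $\tilde e_{ik}$ is known to antenna $k$ and satisfies $|\tilde e_{ik}|\le2$.

*Remainder and noise.* Let $\mathsf K$ be the number of transmit antennas. For each existing link, we give the receiver an exact sample of $\mathcal{CN}(h_{ik}\tilde e_{ik},1/\mathsf K)$.

The density of this law is at most $\Gamma_{ik}=e(1+4\mathsf K|h_{ik}|^2)$ times the density of $\mathcal{CN}(0,1/\mathsf K+4|h_{ik}|^2)$. The transmitter performs rejection sampling on a shared sequence drawn from the latter law, and sends the accepted index as side information. The index is geometric with mean $\Gamma_{ik}$, so its entropy given $h$ is at most $\log(e\Gamma_{ik})$. This bound has finite expectation, independent of $P$.

For each missing link, the receiver draws a $\mathcal{CN}(0,1/\mathsf K)$ variable itself. All samples use independent randomness. Adding them to (13) produces exactly the outputs (1), with fresh independent noises. By induction on time, each copy has exactly the law that it has in the Gaussian network.

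*Cost of the side information.* Apply (4) in good states and (9) in bad states. Then average over the states and the time steps, using the power constraint and Jensen's inequality. The entropy of the side information given the state, per link and per simulated slot, is at most

$$
(3n\delta+n\,p_{\rm bad})\log P+O(1)\le4n\delta\log P
$$

for large $P$. The $O(1)$ term does not depend on the code.

The copies are i.i.d., and both ends of a link know the states. So at each time step the side information can be compressed to its conditional entropy, with vanishing error as $J\to\infty$. When used alone, a link of the digit network carries $\log|B|$ bits per use, because multiplication by $\xi_{ik}\ne0$ is injective.

Let $\kappa$ be $4n$ times the number of links. Since $m\le\log P/\log|B|$, each simulated slot costs at most $(1+\kappa\delta)\log P/\log|B|$ uses of the digit network. Step 1 gives, for large $P$,

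$$
\frac{\mathcal C(P)}{\log P}\subset(1+\kappa\delta)\,\frac{\mathcal C_{\rm dig}(B)}{\log|B|}. \tag{14}
$$

**Step 4: Conclusion.** Write $\mathcal D_\delta=\mathcal C_{\rm dig}(B)/\log|B|$, and define
$$\mathcal D(\mathfrak p)=\bigcap_{0<\delta<1/4}(1+\kappa\delta)\,\mathcal D_\delta .$$
This region does not depend on the law of the gains. Apply (11) for $\delta$ and (14) for $\delta'$ at the same large $P$. We obtain $(1-3\delta)\mathcal D_\delta\subset(1+\kappa\delta')\mathcal D_{\delta'}$ for all $\delta$ and $\delta'$. Hence

$$
(1-3\delta)\,\mathcal D_\delta\subset\mathcal D(\mathfrak p)\subset(1+\kappa\delta)\,\mathcal D_\delta .
$$

Together with (11) and (14), this proves the theorem. ∎

## Appendix D: Proof of Theorem III.2

Let $\mathcal R$ be the ring generated by all coefficients of the scheme and all its gains $h[t],g[t]$. By (F2), there are embeddings $\iota_t:\mathcal R\to\mathbb C$ that map $(h[t],g[t])$ to the true gains $(h,g)$.

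Let $V=\sum fB$, where $f$ runs through the list of all coefficients of the scheme. Fix $\delta$, and choose $B$ by Lemma II.1 so that $A$ contains $B-B$, $V$, and every set $E_{i,t}-E_{i,t}$, where

$$
E_{i,t}=B+\sum_kh_{ik}[t]V+\sum_jg_{ij}[t]B .
$$

Apply Lemma II.2 to $\iota_t(A)$ and $\iota_t(B)$ for each $t$. Write $\Lambda_t$ for the resulting form composed with $\iota_t$, and $s_t,b_t,e_t$ for the decomposition (3), with $b_t$ regarded as taking values in $B^m$. Then

$$
\Lambda_t(h_{ik}[t]v)=h_{ik}\Lambda_t(v),\qquad\Lambda_t(g_{ij}[t]v)=g_{ij}\Lambda_t(v). \tag{15}
$$

**The code.** Run the linear scheme with every symbol replaced by a vector in $\mathcal R^m$.

- Message symbols are independent and uniform on $B^m$.
- To transmit $v_k\in V^m$ in slot $t$, an antenna sends $x_k=\Lambda_t(v_k)/\sqrt P$. This satisfies $|x_k|\le1$.
- A receive antenna takes $b_t(y_i)\in B^m$ as its received symbol.
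- A symbol sent over a noiseless link lies in $A^m$, so it needs at most $\log P$ bits.

**The perturbations.** For the analysis, put $\zeta_j=\sqrt P z_j$, and define in slot $t$

$$
\Delta_i[t]=b_t(y_i)-\sum_kh_{ik}[t]v_k-\sum_jg_{ij}[t]\,b_t(\zeta_j)\ \in E_{i,t}^m .
$$

The vectors obey the equations of the linear scheme, with interference values $b_t(\zeta_j)$ and additive perturbations $\Delta_i[t]$. By linearity, each decoder outputs the wanted message plus a fixed linear function of the perturbations.

By (1), (3) and (15),

$$
\Lambda_t(\Delta_i[t])=w_i-s_t(y_i)-e_t(y_i)+\sum_jg_{ij}\big(s_t(\zeta_j)+e_t(\zeta_j)\big).
$$

Suppose we are given $s_t(y_i)$, the values $s_t(\zeta_j)$, and the Gaussian integer nearest to $w_i$. Then the right side is known to within $3+2\sum_j|g_{ij}|$. Distinct values of $\Delta_i[t]$ have images at least $P^{\delta/4}$ apart, by Lemma II.2(a). For large $P$, these data therefore determine $\Delta_i[t]$.

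Both $y_i$ and $\zeta_j$ have second moment $O(P)$. By (4) and (9), the joint entropy of all perturbations is at most $\kappa'\delta\log P+O(1)$, where $\kappa'$ depends only on $T$ and on the numbers of antennas and interferers.

**The rate.** The mutual information between message $a$ and each of its decoder outputs is at least

$$
d_a\,m\log|B|-\kappa'\delta\log P-O(1)\ge\big((1-2\delta)d_a-\kappa'\delta\big)\log P-O(1).
$$

Repeat the scheme over independent blocks of $T$ slots, with random outer codes as in Step 1 of Appendix C. The contents of the noiseless links are delivered during the following block, which costs no rate asymptotically. Letting $\delta\to0$ completes the proof. ∎

## Appendix E: Proof of Theorem III.3

**Converse.** The cut around the source gives the bound $M$. Fix a basis $\mathcal J$, and let $\mathcal S=\{i\notin\mathcal J:c_i\le1\}$. Giving the destination the observations of the relays outside $\mathcal S$ yields

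$$
NR\le I(x^N;y_{\mathcal S^c}^N)+N\sum_{i\in\mathcal S}c_i\log P+o(N).
$$

The rows of $G$ indexed by $\mathcal S^c$ have rank $|\mathcal J|$. Hence the differential entropy of $y_{\mathcal S^c}$ given $x$ is $|\mathcal J|\log P+O(1)$ per slot. Its unconditional differential entropy is at most $|\mathcal S^c|\log P+O(1)$ per slot. The resulting pre-log bound is

$$
|\mathcal S^c|-|\mathcal J|+\sum_{i\in\mathcal S}c_i=\sum_{i\notin\mathcal J}\min(c_i,1).
$$

These are cut-set bounds, and they give the upper bound in (6).

**Achievability.** By monotonicity and continuity, we may assume that $c_i\le1$ and that every $c_iT$ is an integer, for some $T$. Choose a basis $\mathcal J$ that maximizes $\sum_{j\in\mathcal J}c_j$. For $i\notin\mathcal J$, write row $i$ of $G$ as
$$G_i=\sum_{j\in\mathcal J}\gamma_{ij}G_j .$$
If $\gamma_{ij}\ne0$, then $c_j\ge c_i$. Otherwise, exchanging $j$ for $i$ would give a heavier basis.

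Consider $T$ slots with the same $G$ and with independent Gaussian matrices $H[t]$. Almost surely, each $(H[t],G)$ is conjugate to $(H,G)$. Let $\omega=e^{2\pi\mathrm i/T}$. Relay $i$ sends the symbols

$$
\sum_{t=1}^T\omega^{at}y_i[t],\qquad0\le a<c_iT .
$$

For $i\notin\mathcal J$ and $a<c_iT$, the destination has the $a$-th symbol of every relay $j$ with $\gamma_{ij}\ne0$. It can therefore cancel the interference and obtain

$$
\sum_{t=1}^T\omega^{at}\tilde H_i[t]\,x[t],\qquad\tilde H_i[t]=H_i[t]-\sum_{j\in\mathcal J}\gamma_{ij}H_j[t]. \tag{16}
$$

These are $\nu=\sum_{i\notin\mathcal J}c_iT$ equations in $MT$ unknowns, and the rows $\tilde H_i[t]$ have a joint density. We claim that the system almost surely has rank $\min(\nu,MT)$. Since minors are polynomials, it suffices to exhibit one choice with this rank.

Let $o_i$ be the sum of $c_{i'}T$ over the indices $i'<i$ outside $\mathcal J$. Take $\tilde H_i[t]=\omega^{o_it}v_i$, with vectors $v_i\in\mathbb C^M$ in general position. Row $(i,a)$ of (16) then becomes
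$$\big(\omega^{(o_i+a)t}\big)_t\otimes v_i ,$$
and the exponents $o_i+a$ run once through $0,\dots,\nu-1$.

Rows whose exponents have different residues modulo $T$ are orthogonal. Each residue class contains $\lfloor\nu/T\rfloor$ or $\lceil\nu/T\rceil$ rows. These rows come from distinct relays, because $c_iT\le T$. The rank is therefore $\min(\nu,MT)$.

The source places its symbols on $\min(\nu,MT)$ linearly independent columns. This is a linear scheme, and Theorem III.2 gives (6). ∎

## Appendix F: Proof of Theorem III.4

**Converse.** The destinations depend on the messages only through the outputs of layer $\ell$. These outputs have differential entropy at most $K_\ell\log P+O(1)$ per slot. Given the inputs of layer $\ell-1$, their differential entropy is $\min(K_\ell,r_\ell)\log P+O(1)$ per slot. Fano's inequality gives the last bound in (7).

The same argument at destination $v$ gives the second bound. For the first, condition on the messages of all other sources. What remains is a channel with $M_u$ inputs into layer 1.

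**Achievability.** The region (7) is a network-flow polytope with integer capacities, so its vertices are integral. By time sharing, it suffices to achieve an integral point. Let $d=\sum_{u,v} d_{uv}\ge1$.

Assign each of the $d$ streams its own antenna at its source. Use $d+r_\ell$ relays of layer $\ell$, and keep the others silent. Every active relay repeats its received symbol in the next slot. Following one block $x\in\mathbb C^d$ through the network, we have

$$
y_0=x,\qquad y_\ell=F_\ell\,y_{\ell-1}+G_\ell z_\ell,\qquad\ell=1,\dots,L+1 .
$$

We now construct random matrices $(F_\ell,G_\ell)$ for this block, working backwards from the destinations.

1. Draw $F_{L+1}$ and $G_{L+1}$ with independent Gaussian entries. Destination $v$ chooses $\sum_ud_{uv}$ linearly independent row vectors that annihilate its own block of $G_{L+1}$. This is possible by (7). These rows form a matrix $\Omega$ of rank $d$, depending only on $G_{L+1}$, with $\Omega G_{L+1}=0$. Order them so that each stream corresponds to a row of its own destination. Put $\Pi_L=\Omega F_{L+1}$.

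2. For $\ell=L,\dots,2$, draw an independent Gaussian $F_\ell$, and put $\Pi_{\ell-1}=\Pi_\ell F_\ell$. By induction, each $d\times(d+r_\ell)$ matrix $\Pi_\ell$ has a density. For $\ell\ge2$, it is independent of $F_\ell$.

3. For $1\le\ell\le L$, append $r_\ell$ independent Gaussian rows to $\Pi_\ell$, obtaining a square matrix $W_\ell$. Let $G_\ell$ consist of the last $r_\ell$ columns of $W_\ell^{-1}$. Let $F_1$ consist of the first $d$ columns of $W_1^{-1}$.

By construction, $\Pi_\ell G_\ell=0$ for every $\ell\le L$, and $\Pi_1F_1=I$. Therefore

$$
\Omega\,y_{L+1}=\Pi_Ly_L=\Pi_{L-1}y_{L-1}=\dots=\Pi_1y_1=x,
$$

whatever the interference. Each destination recovers its streams from its own antennas.

Matrix inversion preserves the existence of a density. So for each fixed $\ell$, the pair $(F_\ell,G_\ell)$ has a joint density, although the pairs of different hops are dependent.

Finally, send $T_0$ blocks through the pipeline in $T_0+L$ slots, with an independent construction for each block. Draw all unused gains as independent Gaussians. In any one slot, different hops carry different blocks. The entire gain tuple of that slot thus has a joint density, and by (F1) it is almost surely conjugate to the true generic tuple.

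Theorem III.2 gives the DoF $d_{uv}T_0/(T_0+L)$. Letting $T_0\to\infty$ completes the proof. ∎
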